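\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand*{\C}{\mathbb C}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\PP}{\mathbb P}
\newcommand*{\M}{\mathcal M}
\newcommand*{\Oo}{\mathcal O}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\title[Meromorphic functions near a rational curve]{On leading terms
of meromorphic functions near a rational curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a connected complex surface, compact or not, in which the
Riemann sphere is embedded with positive self-intersection. We give a
short proof of Lvovski's theorem that the meromorphic functions on~$F$
form a purely transcendental extension of~$\C$, of transcendence
degree at most two. Deformation theory and pseudoconcavity are
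replaced by an elementary argument with leading terms of Taylor
series.
\end{abstract}

\maketitle

\section{Introduction}

A smooth rational curve with positive self-intersection has many
non-isomorphic two-dimensional neighborhoods. Some of them carry no
meromorphic functions except constants, while for others the field of
meromorphic functions has transcendence degree $1$ or~$2$
(see~\cite{FL,FLS}). In~\cite{Lvovski}, Lvovski found all the fields
that arise in this way. His result consists of the following two
assertions.

\begin{proposition}\label{main}
Let $F$ be a smooth connected complex surface, and let $C\subset F$ be
a complex submanifold with $C\cong\PP^1$ and $(C\cdot C)>0$. If the
field~$\M$ of meromorphic functions on~$F$ contains two elements that
are algebraically independent over~$\C$, then $\M\cong\C(T_1,T_2)$.
\end{proposition}

\begin{proposition}\label{main1}
For $F$ and $C$ as above, if $\M$ has transcendence degree~$1$
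over~$\C$, then $\M\cong\C(T)$.
\end{proposition}

In the remaining case $\M$ is algebraic over~$\C$, so $\M=\C$.

The proof in~\cite{Lvovski} rests on three facts. The first is that
$\M$ is finitely generated, of transcendence degree at most~$2$; it is
deduced from the existence of pseudoconcave neighborhoods of~$C$ and
from Andreotti's theorem~\cite{Andreotti}. The second is that
algebraically independent meromorphic functions have independent
differentials. The third is that holomorphic $1$-forms and bicanonical
forms vanish near~$C$. The last two are obtained by moving $C$ in~$F$,
with the help of Douady spaces~\cite{Douady} and Savelyev's
theorem~\cite{Savelyev}.

The aim of this note is to prove all three facts directly, keeping $C$
fixed. The third is seen by looking at the leading term of a form
along~$C$. For the other two, we expand meromorphic functions at one
point of~$C$. The exponents of their leading monomials form a subgroup
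of~$\Z^2$, of some rank~$r$. Any $r$ functions with independent
exponents have independent differentials, and a count of lattice
points in a square shows that $\M$ is finite over the field that they
generate.

The tools are not new. Proving algebraic dependence by a dimension
count is a classical method (see Siegel~\cite{Siegel}).
Hartshorne~\cite[Theorem~6.7]{Hartshorne} applied it to formal
neighborhoods of subvarieties with ample normal bundle: filtering
sections by their order of vanishing, he bounded the transcendence
degree and obtained finite generation when the bound is attained. For
analytic versions, see \cite[Section~4]{Verbitsky} and~\cite{BC}.
Counting sections by their leading exponents is Okounkov's idea,
developed in~\cite{KK,LM}. Lemma~\ref{tensors} is an analogue of a
standard property of projective manifolds containing a very free
rational curve~\cite[Section~IV.3]{Kollar}. What we add is to organize
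the count around the rank~$r$, so that it yields finite generation in
every transcendence degree and independence of differentials at once.

The last step, in which forms are pulled back from a projective model
of~$\M$, is taken from~\cite{Lvovski}. As in that paper, it uses
Hartogs' extension theorem, the existence of smooth projective models,
and the classical rationality criteria for curves and surfaces. No
result of~\cite{Lvovski} is assumed.

Here is the plan. Leading terms are introduced in
Section~\ref{sec:leading}, and the count is carried out in
Section~\ref{sec:count}. Section~\ref{sec:two} contains the proof of
Proposition~\ref{main}, and Section~\ref{sec:one} that of
Proposition~\ref{main1}.

\section*{Notation and conventions}

Throughout, $F$ is a smooth connected complex surface, $\M$ is its
field of meromorphic functions, $C\subset F$ is a submanifold
isomorphic to~$\PP^1$, and $d=(C\cdot C)\ge1$. Isomorphisms of fields
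are over~$\C$.

We write $\Oo_C(n)$ for the line bundle of degree~$n$ on~$C$. Divisors
on~$F$ are locally finite sums of irreducible curves. For a
divisor~$D$, the number $(D\cdot C)$ is the degree of $\Oo_F(D)|_C$,
and $L(D)=H^0(F,\Oo_F(D))$ is regarded as a subspace of~$\M$.

A \emph{tensor field} on a complex manifold~$X$ is a holomorphic
section of $(\Omega^1_X)^{\otimes n}$ for some $n\ge1$.

\section{Leading terms}\label{sec:leading}

Let $s$ be a non-zero holomorphic section of a vector bundle~$E$
on~$F$. Since $F$ is connected, $s$ vanishes along~$C$ to a finite
order $k\ge0$. Regarding $s$ as a section of $E\otimes\Oo_F(-kC)$ and
restricting it to~$C$, we obtain a \emph{non-zero} section
\begin{equation}\label{eq:leading}
\bar s\in H^0\bigl(C,\,E|_C\otimes\Oo_C(-kd)\bigr),
\end{equation}
the \emph{leading term} of~$s$.

\begin{lemma}\label{tensors}
Every tensor field on $F$ is zero.
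\end{lemma}

\begin{proof}
The conormal sequence of~$C$ reads
\[
0\to\Oo_C(-d)\to\Omega^1_F|_C\to\Oo_C(-2)\to0.
\]
Hence, for $n\ge1$ and $k\ge0$, the bundle
$(\Omega^1_F)^{\otimes n}|_C\otimes\Oo_C(-kd)$ has a filtration whose
quotients are line bundles of negative degree. Such a bundle has no
non-zero sections, whereas the leading term of a non-zero tensor field
would be one.
\end{proof}

Fix a point $p\in C$ and local coordinates $(x,y)$ centered at~$p$ in
which $C=\{x=0\}$. Taylor expansion embeds the field of fractions of
$\Oo_{F,p}$, and therefore~$\M$, in the field of iterated Laurent
series $\C((y))((x))$. This embedding commutes with partial
derivatives. The \emph{leading monomial} of a non-zero series~$f$ is
its non-zero term $cx^ky^l$ with lexicographically smallest exponent,
and we put $v(f)=(k,l)$. Since $v(fg)=v(f)+v(g)$, the set
\[
\Gamma=v(\M\setminus\{0\})
\]
is a subgroup of~$\Z^2$. Let $r\in\{0,1,2\}$ be its rank. Choose, for
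the rest of the paper, non-zero functions $f_1,\dots,f_r\in\M$ such
that $v(f_1),\dots,v(f_r)$ are linearly independent.

\begin{lemma}\label{jacobian}
If $r>0$, then $df_1\wedge\dots\wedge df_r$ is not identically zero,
and $f_1,\dots,f_r$ are algebraically independent over~$\C$.
\end{lemma}

\begin{proof}
If $r=1$, then $f_1$ is not constant because $v(f_1)\ne0$. If $r=2$,
let $c_ix^{k_i}y^{l_i}$ be the leading monomial of~$f_i$. The
operators $x\partial_x$ and $y\partial_y$ multiply $x^ky^l$ by $k$
and~$l$ respectively. Hence the coefficient of
$x^{k_1+k_2}y^{l_1+l_2}$ in
\[
(x\partial_xf_1)(y\partial_yf_2)-(y\partial_yf_1)(x\partial_xf_2)
\]
is $c_1c_2(k_1l_2-l_1k_2)\ne0$, and $df_1\wedge df_2\ne0$.

In both cases $(f_1,\dots,f_r)$ is a submersion near some point. Its
image thus contains a non-empty open subset of~$\C^r$, on which no
non-zero polynomial vanishes identically.
\end{proof}

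\section{Finite generation}\label{sec:count}

In this section we show that $\M$ is a finite extension of
$\C(f_1,\dots,f_r)$. We begin with a bound for the number of functions
with given poles.

\begin{lemma}\label{count}
If $D$ is an effective divisor on~$F$ and $n=(D\cdot C)$, then
$n\ge0$ and $\dim L(D)\le(n+1)^r$.
\end{lemma}

\begin{proof}
Let $u$ be a local equation of~$D$ at~$p$. A non-zero $f\in L(D)$ is a
holomorphic section of $\Oo_F(D)$, represented near~$p$ by the
holomorphic function~$uf$. If $v(uf)=(k,l)$, then $k,l\ge0$, this
section vanishes along~$C$ to order~$k$, and its leading
term~\eqref{eq:leading} is a non-zero section of $\Oo_C(n-kd)$
vanishing at~$p$ to order~$l$. Therefore $kd+l\le n$. Taking $f=1$, we
see that $n\ge0$. Since $d\ge1$, we also see that $v(uf)$ always
belongs to the finite set
\[
S=(v(u)+\Gamma)\cap\{0,1,\dots,n\}^2.
\]
Thus the linear map $L(D)\to\C^S$ that sends $f$ to the Taylor
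coefficients of~$uf$ with exponents in~$S$ is injective. Finally, $S$
lies in an affine subspace of dimension~$r$ (a point, a line, or the
plane), so it has at most $(n+1)^r$ elements.
\end{proof}

\begin{proposition}\label{finite}
Let $A$ be the sum of the polar divisors of $f_1,\dots,f_r$. Then
\[
[\M:\C(f_1,\dots,f_r)]\le(A\cdot C)^r,
\]
where the right-hand side is read as~$1$ if $r=0$. In particular, $\M$
is finitely generated over~$\C$, of transcendence degree $r\le2$.
\end{proposition}

\begin{proof}
Suppose that $g_1,\dots,g_e\in\M$ are linearly independent over
$\C(f_1,\dots,f_r)$, and let $B$ be the sum of their polar divisors.
For each $m\ge1$, the functions
\[
f_1^{i_1}\cdots f_r^{i_r}g_j,\qquad
0\le i_1,\dots,i_r\le m,\quad 1\le j\le e,
\]
belong to $L(mA+B)$. They are linearly independent over~$\C$, since
the $f_i$ are algebraically independent by Lemma~\ref{jacobian}. Now
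Lemma~\ref{count} gives
\[
e(m+1)^r\le\bigl(m(A\cdot C)+(B\cdot C)+1\bigr)^r.
\]
Dividing by $m^r$ and letting $m\to\infty$, we obtain
$e\le(A\cdot C)^r$.
\end{proof}

\begin{remark}
This bound also gives the main theorem of~\cite{Stabilization}, which
says that the field of meromorphic functions stops growing as a
connected neighborhood of~$C$ shrinks. Indeed, replace $F$ by a
connected neighborhood of~$C$ for which $r$ is maximal. Then the same
$f_1,\dots,f_r$ and the same number $(A\cdot C)$ serve for all smaller
connected neighborhoods. Among these, take one whose field has the
largest degree over $\C(f_1,\dots,f_r)$; further shrinking cannot
enlarge this field.
\end{remark}

\section{Transcendence degree 2}\label{sec:two}

Suppose that $r>0$. By Proposition~\ref{finite} and resolution of
singularities of curves and surfaces, $\M$ is isomorphic to the
field~$\C(X)$ of rational functions on a smooth connected projective
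variety~$X$ of dimension~$r$. The next lemma holds for $r=1$ as well
as for $r=2$.

\begin{lemma}\label{model}
Every tensor field on $X$ is zero.
\end{lemma}

\begin{proof}
Embed $X$ in~$\PP^N$, with homogeneous coordinates $z_0,\dots,z_N$
such that $z_0$ does not vanish identically on~$X$. Let $h_i\in\M$
correspond to $z_i/z_0\in\C(X)$, and put $\Phi=(1:h_1:\dots:h_N)$.
Clearing denominators and removing common factors locally, we see that
$\Phi$ is a holomorphic mapping to~$\PP^N$ outside a closed discrete
set $I\subset F$. The $h_i$ satisfy exactly the same polynomial
relations as the~$z_i/z_0$. Hence $\Phi$ takes values in~$X$, and our
isomorphism $\C(X)\to\M$ is $\varphi\mapsto\varphi\circ\Phi$.

In particular, $f_i=\varphi_i\circ\Phi$ for some $\varphi_i\in\C(X)$,
so that
\[
df_1\wedge\dots\wedge df_r
=\Phi^*(d\varphi_1\wedge\dots\wedge d\varphi_r)
\]
on a dense open subset of~$F$. By Lemma~\ref{jacobian}, the mapping
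$\Phi\colon F\setminus I\to X$ is therefore a submersion on some
non-empty open set~$U$.

Now let $\eta$ be a tensor field on~$X$. By Hartogs' theorem,
$\Phi^*\eta$ extends from $F\setminus I$ to~$F$, so it is zero by
Lemma~\ref{tensors}. Since $\Phi|_U$ is a submersion, $\eta$ vanishes
on the non-empty open set~$\Phi(U)$, and hence on all of~$X$.
\end{proof}

We will use the classical rationality criterion in the following form
(see \cite[Chapter~VI, 3.4]{CCS}), where
$\omega_X=\Lambda^2\Omega^1_X$.

\begin{theorem}[Castelnuovo]
If $X$ is a smooth connected complex projective surface with
$H^0(X,\Omega^1_X)=H^0(X,\omega_X^{\otimes2})=0$, then
$\C(X)\cong\C(T_1,T_2)$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{main}]
By Proposition~\ref{finite} we have $r=2$, so $X$ is a surface. As
$\omega_X$ is a subbundle of $(\Omega^1_X)^{\otimes2}$, its square is
a subbundle of $(\Omega^1_X)^{\otimes4}$. Thus both spaces in
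Castelnuovo's criterion vanish by Lemma~\ref{model}, and
$\M\cong\C(X)\cong\C(T_1,T_2)$.
\end{proof}

\section{Transcendence degree 1}\label{sec:one}

\begin{proof}[Proof of Proposition~\ref{main1}]
This time Proposition~\ref{finite} gives $r=1$, so the model~$X$ is a
smooth projective curve. By Lemma~\ref{model}, its genus
$\dim H^0(X,\Omega^1_X)$ is zero. Hence $X\cong\PP^1$ and
$\M\cong\C(T)$.
\end{proof}

\end{document}
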